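\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}

\title[Optimal constants for the $p$-continued fraction]{Optimal constants for the \\ non-convex $p$-continued fraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andersen, Duke, Hacking, and Woodall attached to each $p\in(0,1)$ a continued fraction whose convergents are the best approximations for the $L^p$ quasinorm. Their bound for its approximation coefficients exceeds $1/\sqrt5$ by at least a constant multiple of $p$. We show that the optimal bound $K_p$ exceeds $1/\sqrt5$ by an amount of exact order $\exp(-2\sqrt{\kappa/p})$, where $\kappa=\log(3/\sqrt5)$. We compute $K_p$ for $p\geq 1/3$, give an asymptotic formula as $p\to0$, and prove that $K_p$ has infinitely many jumps. We also find the optimal eventual bound for the partial numerators, for every $p$, and an asymptotic formula for the critical determinant of $|x|^p+|y|^p<1$.
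\end{abstract}

\maketitle

\section{Introduction}

The quality of a rational approximation $r/s$ to an irrational number $\alpha$ is measured by its approximation coefficient $s|r-s\alpha|$. This coefficient is less than $1$ for the convergents of the regular continued fraction, and less than $\frac12$ for those of Minkowski's diagonal continued fraction. By Hurwitz's theorem, no expansion that applies to every irrational can achieve a constant smaller than $\frac1{\sqrt5}$.

Minkowski's expansion belongs to a family. For $p>0$ and $t>0$ put
\[
F_t(x,y)=\big(|x/t|^p+|ty|^p\big)^{1/p}.
\]
A reduced fraction $r/s$ with $s>0$ is an $L^p$-best approximation to $\alpha$ if, for some $t>1$,
\[
F_t(s,r-s\alpha)<F_t(s',r'-s'\alpha)
\]
for all integer pairs $(r',s')$ other than $(0,0)$ and $\pm(r,s)$. (The pair $(1,0)$ takes part in the comparison, as it does in the algorithm of \cite[Section~3]{ADHW}.) Minkowski's case is $p=1$, and Andersen and Duke \cite{AD} treated all $p\geq1$. For $0<p<1$, Andersen, Duke, Hacking, and Woodall \cite{ADHW} showed that the $L^p$-best approximations are the convergents $r_n/s_n$, $n\geq0$, of an expansion
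\begin{equation}\label{eq:pcf}
\alpha=a_0+\frac{\ep_1}{a_1+}\,\frac{\ep_2}{a_2+}\cdots,
\end{equation}
the $p$-continued fraction, in which $a_0$ is rational and the other elements are integers.

Their main theorem \cite[Theorem~1.1]{ADHW} asserts that the $\ep_n$ are bounded in terms of $p$, and that for each $\delta>0$ there is a $p$ for which all approximation coefficients are less than $\frac1{\sqrt5}+\delta$. The estimate behind the second assertion is
\begin{equation}\label{eq:old}
s_n|r_n-s_n\alpha|\leq\frac1{1+j_p^2}\left(\frac{1+j_p^p}{2}\right)^{2/p},
\end{equation}
where $j_p$ is the root in $(0,1)$ of
\begin{equation}\label{eq:j}
(1+j)^p+(1-j)^p=1+j^p.
\end{equation}
It comes from Mordell's lower bound \cite{mordell} for the critical determinant $\Delta_p$ of the region $|x|^p+|y|^p<1$. By the work of Mordell and Watson \cite{watson}, that lower bound is sharp for $p>0.3295\ldots$ (see \cite[Section~2]{ADHW}). The right side of \eqref{eq:old} tends to $\frac1{\sqrt5}$ as $p\to0$, but it exceeds this limit by at least a constant multiple of $p$. To our knowledge \eqref{eq:old} has not been improved. Sanderson \cite{sanderson} has constructed other expansions with small approximation coefficients, by contracting the regular continued fraction rather than by minimizing a quasinorm.

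Our subject is the optimal constant
\[
K_p=\sup_{\alpha}\,\sup_{n\geq0}\,s_n|r_n-s_n\alpha|.
\]
Throughout the paper $\kappa=\log(3/\sqrt5)=0.2938\ldots$.

\begin{theorem}\label{thm:main}
The function $p\mapsto K_p$ is nondecreasing on $(0,1)$ and has the following properties.
\begin{enumerate}
\item We have $K_p\leq j_p/(1+j_p^2)$ for all $p$, with equality for $\frac13\leq p<1$.
\item There are absolute constants $C_1,C_2>0$ such that, for all $p\in(0,1)$,
\[
C_1e^{-2\sqrt{\kappa/p}}\leq K_p-\frac1{\sqrt5}\leq C_2e^{-2\sqrt{\kappa/p}}.
\]
For sufficiently small $p$ one may take $C_1=0.07$ and $C_2=0.4$.
\item It has infinitely many jump discontinuities in every interval $(0,p_0)$.
\end{enumerate}
\end{theorem}

Part (1) improves \eqref{eq:old} for every $p$. For instance $K_{1/2}=0.4727\ldots$, while \eqref{eq:old} gives $0.4795\ldots$. By part (2), the supremum of the $p$ that serve for a given $\delta$ in \cite[Theorem~1.1]{ADHW} is asymptotic to $4\kappa/\log^2(1/\delta)$, whereas \eqref{eq:old} requires $p=O(\delta)$. We will also see that $\limsup s_n|r_n-s_n\alpha|=K_p$ for almost all $\alpha$.

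We do not obtain a closed formula for $K_p$ when $p<\frac13$, and part (3) shows that no continuous formula can hold near $0$. We can, however, describe $K_p$ asymptotically. Let
\[
\ph=\frac{1+\sqrt5}2,\qquad \ell=\log\ph,\qquad c=\frac1{\sqrt5}-\frac13,\qquad \gamma=6\ell\sqrt{\kappa p},\qquad B_k=\frac{5c\,\ph^{-4k}}{\gamma},
\]
and define
\begin{equation}\label{eq:nu}
n_p=\frac1\ell\left(\sqrt{\frac\kappa p}-\frac\kappa2\right),\qquad
\tau_p=\max_{k\in\Z}\,\min\big(\ph^{-4}B_k,\,2-B_k\big),\qquad \nu_p=n_p-\tau_p.
\end{equation}
The correction $\tau_p$ is a continuous periodic function of $\log p$ with values between $0.04$ and $0.26$. For real $z$ let $\Omega(z)=\ph^{-2M}$, where $M$ is the least odd integer with $M\geq z$, and put $\Phi(z)=\Omega(z)+\Omega(z-\frac12)$.

\begin{theorem}\label{thm:asymp}
For each $\eta>0$ and all sufficiently small $p$,
\[
(c-\eta)\,\Phi(\nu_p+\eta)\leq K_p-\frac1{\sqrt5}\leq(c+\eta)\,\Phi(\nu_p-\eta).
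\]
\end{theorem}

Thus $K_p-\frac1{\sqrt5}\sim c\,\Phi(\nu_p)$ as long as $\nu_p$ stays a fixed distance from the steps of $\Phi$. The same method applies to Mordell's problem at the end of the range opposite to the one that he and Watson settled.

\begin{theorem}\label{thm:crit}
For each $\eta>0$ and all sufficiently small $p$,
\[
\frac1{\Delta_p}=\big(\ph^{p/2}+\ph^{-p/2}\big)^{2/p}\left(\frac1{\sqrt5}+\frac{\omega_p}{\ph}\right),
\]
where $(c-\eta)\,\Omega(\nu_p-\tfrac12+\eta)\leq\omega_p\leq(c+\eta)\,\Omega(\nu_p-\tfrac12-\eta)$.
\end{theorem}

Our last result concerns the partial numerators. Let $D_p$ be the largest positive integer $D$ for which there is an integer $a$, coprime to $D$, such that
\begin{equation}\label{eq:D}
|x|^p+|y|^p>D^p\quad\text{for all nonzero integers $x,y$ with } y\equiv ax\pmod D.
\end{equation}

\begin{theorem}\label{thm:num}
Let $p\in(0,1)$. For every irrational $\alpha$ we have $|\ep_n|\leq D_p^2$ for all $n\geq3$. For almost all $\alpha$ equality holds infinitely often. As $p\to0$ we have $D_p^2\sim\frac15\,16^{1/p}$.
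\end{theorem}

The bound obtained in \cite[Section~3]{ADHW} is larger by a factor asymptotic to $\pi/p$. The first two numerators are affected by the rational term $a_0$, and the proof bounds them by $D_p^3$.

Section~\ref{sec:minima} expresses $K_p$ in terms of the relative minima of lattices, and Section~\ref{sec:exact} proves Theorem~\ref{thm:main}(1). In Section~\ref{sec:small} we show that the lattices that matter for small $p$ have a long run of partial quotients equal to $1$, and we locate the first place where the run can end. The constant $3$ enters there as the Markov value of the sequence $\ldots,1,1,2,2,1,1,\ldots$, familiar from Markov's theory \cite[Ch.~1]{CF}. Section~\ref{sec:proofs} completes the proofs of Theorems~\ref{thm:main}--\ref{thm:crit}, and Section~\ref{sec:num} proves Theorem~\ref{thm:num}.

We write $g=1/\ph$, and $f_n$ denotes the Fibonacci numbers, with $f_{-1}=1$ and $f_0=0$.

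\section{Relative minima and best approximations}\label{sec:minima}

Let $L\subset\R^2$ be a lattice of determinant $d$. We call $L$ \emph{generic} if it has no nonzero point on a coordinate axis. We use the classical lattice form of the regular continued fraction (compare \cite[Ch.~1]{CF} and \cite[Ch.~I]{schmidt}).

A generic lattice has a chain of relative minima $P_n$, $n\in\Z$. The point $P_n$ has first coordinate $X_n>0$. Its second coordinate has absolute value $Y_n>0$ and alternates in sign with $n$. Consecutive minima form a basis, and $P_{n+1}=b_nP_n+P_{n-1}$ for positive integers $b_n$, which we call the digits. Every nonzero $(x,y)\in L$ satisfies $|x|\geq X_n$ and $|y|\geq Y_n$ for some $n$, with strict inequalities unless $(x,y)=\pm P_n$. We have
\[
x_n:=\frac{Y_{n+1}}{Y_n}=[0;b_{n+1},b_{n+2},\ldots],\qquad y_n:=\frac{X_{n-1}}{X_n}=[0;b_{n-1},b_{n-2},\ldots],
\]
and
\begin{equation}\label{eq:lambda}
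d=X_{n+1}Y_n+X_nY_{n+1}=\lambda_nX_nY_n,\qquad\text{where }\lambda_n=b_n+x_n+y_n.
\end{equation}
Note that $X_{n+1}=(b_n+y_n)X_n$ and $X_{n+2}>2X_n$. Every doubly infinite sequence of digits occurs, with any prescribed $X_0,Y_0>0$. Interchanging the coordinates gives the \emph{mirror image} of $L$, whose digits are reversed.

If $L$ is not generic, the chain stops when it reaches an axis. For the lattice $L_\alpha=(0,1)\Z+(1,-\alpha)\Z$, the minima correspond to the regular convergents of $\alpha$ and the digits to its partial quotients.

A point $P=(X,Y)\in L$ with $XY\neq0$ is \emph{$p$-minimal} if it minimizes some $F_t$, $t>0$, on $L\setminus\{0\}$. Equivalently, there is a $w\in(0,1)$ such that
\begin{equation}\label{eq:weight}
w|x/X|^p+(1-w)|y/Y|^p\geq1\qquad\text{for all }(x,y)\in L\setminus\{0\}.
\end{equation}
It is \emph{strictly $p$-minimal} if $w$ can be chosen so that equality holds only at $\pm P$. These notions, and the number $\theta(P)=|XY|/d$, are unchanged when the two coordinates are rescaled. In a generic lattice a $p$-minimal point is one of the $\pm P_n$, and $\theta(P_n)=1/\lambda_n$.

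\begin{lemma}\label{lem:nested}
Let $0<q<p<1$ and let $P$ be $q$-minimal. If $P$ is strictly $q$-minimal, or if $\theta(P)<\frac12$, then $P$ is strictly $p$-minimal.
\end{lemma}

\begin{proof}
A weighted power mean of two distinct numbers increases strictly with the exponent. So \eqref{eq:weight} passes from $q$ to $p$ with the same $w$, strict inequalities stay strict, and equality for $p$ requires $|x/X|=|y/Y|=1$. If $(X,-Y)\in L$, then $2|XY|$ is a multiple of $d$, so that $\theta(P)\geq\frac12$.
\end{proof}

\begin{lemma}\label{lem:K}
The constant $K_p$ is the supremum of $\theta(P)$ over all strictly $p$-minimal points of all lattices, and it suffices to consider generic lattices. It is nondecreasing in $p$, and it equals $\limsup s_n|r_n-s_n\alpha|$ for almost all $\alpha$.
\end{lemma}

\begin{proof}
The $L^p$-best approximations to $\alpha$ correspond to the strictly $p$-minimal points of $L_\alpha$. Here the condition $t>1$ is automatic, by comparison with the point $(0,1)$. So $K_p$ is at most the stated supremum.

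Since the sublevel sets of $F_t$ are bounded, strict minimality survives small perturbations of the lattice. We may therefore restrict to generic lattices. Suppose $P_0$ is strictly $p$-minimal in such a lattice. After rescaling, the lattice has the basis $P_0=(1,1)$, $P_{-1}=(y_0,-b_0-x_0)$. Hence, if $k$ is large, any relative minimum surrounded by the same digits $b_{-k},\ldots,b_k$ is strictly $p$-minimal, and its value of $\theta$ is as close to $\theta(P_0)$ as we like. For almost all $\alpha$, every finite block occurs infinitely often among the partial quotients. This proves the reverse inequality and the last assertion. Monotonicity follows from Lemma~\ref{lem:nested}.
\end{proof}

\section{The constant \texorpdfstring{$K_p$}{Kp} for \texorpdfstring{$p\in[\frac13,1)$}{p in [1/3,1)}}\label{sec:exact}

The proof of Theorem~\ref{thm:main}(1) needs some estimates for $j_p$ and a convexity property.

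\begin{lemma}\label{lem:j}
The root $j_p$ is continuous in $p$. We have $j_p>g$ for all $p$, and $j_p\leq\frac57$ for $p\leq\frac12$. There is a $q_0\in(0.31,\frac13)$ such that, for $q_0\leq p<1$ and $j=j_p$,
\begin{equation}\label{eq:third}
j>0.672\qquad\text{and}\qquad(3+2j)^p+(3j-2)^p>1+j^p.
\end{equation}
\end{lemma}

\begin{proof}
The function $G_p(j)=(1+j)^p+(1-j)^p-1-j^p$ decreases strictly on $[0,1]$ from $1$ to $2^p-2<0$. So $j_p$ is unique and continuous. Also $G_p(g)=g^{-p}(1-g^p)(1-g^{2p})>0$.

If $0<z_1\leq z_2\leq1\leq z_3$, then convexity of $z\mapsto z^{p/q}$ shows that
\begin{equation}\label{eq:major}
z_3^q-1>z_2^q-z_1^q\quad\Longrightarrow\quad z_3^p-1>z_2^p-z_1^p\qquad(p\geq q).
\end{equation}
Since $\sqrt{12}+\sqrt2<\sqrt7+\sqrt5$, we have $G_{1/2}(\frac57)<0$. By \eqref{eq:major}, $G_p(\frac57)\leq0$ for $p\leq\frac12$. Next, for $q=\frac13$ we have
\[
1.672^q+0.328^q>1.8764,\qquad4.344^q+0.016^q>1.88,\qquad1+0.672^q<1.876.
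\]
These inequalities persist for some $q=q_0\in(0.31,\frac13)$. By \eqref{eq:major}, for $p\geq q_0$ we have $G_p(0.672)>0$, and the second inequality of \eqref{eq:third} holds at $j=0.672$. It then holds at $j_p$, because $(3+2j)^p+(3j-2)^p-j^p$ increases on $(\frac23,1)$.
\end{proof}

\begin{lemma}\label{lem:W}
The function $\displaystyle W(x)=\frac{(1+x)^p-1}{(1+x)^p-x^p}$ is strictly increasing and convex on $(0,1)$.
\end{lemma}

\begin{proof}
For $0<u<1$ let
\[
m(u)=\frac{1-u^p}{1-u}=p\int_0^1(1-s+su)^{p-1}\,ds.
\]
This function is positive, decreasing, and convex. Moreover
\[
2m'(u)+um''(u)=p(p-1)\int_0^1s(1-s+su)^{p-3}\big(2(1-s)+psu\big)\,ds<0,
\]
so that $(u/m)''=-(2m'+um'')/m^2+2u(m')^2/m^3>0$. Thus $u/m(u)$ and $m(1-u)$ are positive, increasing, and convex, and so is their product $V(u)$. With $u=x/(1+x)$ we have $W(x)=(1+x)V(u)$. Hence $W$ is strictly increasing and $W''(x)=V''(u)/(1+x)^3\geq0$.
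\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Put $j=j_p$ and $j'=1/j-1$. Since $j>g$, we have $j'<j$ and $j+1/j<\sqrt5$. Let $P_0$ be a $p$-minimal point of a generic lattice. For the upper bound we must show that $\lambda_0\geq j+1/j$, and we may assume $b_0\leq2$.

Normalize so that $X_0=Y_0=1$, and write $x=x_0$, $y=y_0$. In absolute value, the coordinates of $P_1$ are $(b_0+y,x)$ and those of $P_{-1}$ are $(y,b_0+x)$. Suppose a lattice point has absolute coordinates $(X,Y)$ with $X>1>Y$. Applying \eqref{eq:weight} to this point and to $P_{-1}$, and eliminating $w$, we get
\begin{equation}\label{eq:pair}
(1-Y^p)(1-y^p)\leq(X^p-1)\big((b_0+x)^p-1\big).
\end{equation}

Suppose first that $b_0=1$. Passing to the mirror image if necessary, assume $y\leq x$. For the points $P_1$ and $P_0+P_1$, inequality \eqref{eq:pair} becomes
\begin{equation}\label{eq:two}
W(x)+W(y)\geq1\qquad\text{and}\qquad\frac{1-(1-x)^p}{(1+x)^p-1}\leq\frac{(2+y)^p-1}{1-y^p}.
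\end{equation}
By \eqref{eq:j}, both are equalities at $(x,y)=(j,j')$. The left side of the second inequality increases with $x$, since it is the quotient of a convex function by a concave function, both vanishing at $0$. Its right side increases strictly with $y$. So $x\geq j$ implies $y\geq j'$.

If instead $x<j$, then $2W(x)\geq1\geq2W(j')$ gives $x\in[j',j]$. By Lemma~\ref{lem:W},
\[
W(x)+W(j+j'-x)\leq W(j)+W(j')=1\leq W(x)+W(y),
\]
so $y\geq j+j'-x$. In both cases $\lambda_0=1+x+y\geq1+j+j'=j+1/j$.

Now let $b_0=2$, and suppose that $x+y<z$, where $z=j+1/j-2=(1-j)^2/j$. Then \eqref{eq:pair} for $P_1$ gives
\begin{equation}\label{eq:z}
z^p+(2+z)^p>2.
\end{equation}
If $p\leq\frac12$, the power mean inequality gives $\sqrt z+\sqrt{2+z}>2$. This means $z>\frac14$, contrary to $z<\sqrt5-2$. If $p>\frac12$, then $j>\frac23$ and so $z\leq(1-j)/2$. Therefore
\[
z^p+(2+z)^p\leq2^p+z^p+pz\leq2^p+\big(2^{-p}+\tfrac p2\big)(1-j)^p\leq2^p+(1-j)^p.
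\]
But $(1-j)^p=1-\big((1+j)^p-j^p\big)\leq2-2^p$, which contradicts \eqref{eq:z}. This proves the upper bound.

For the lower bound we use Mordell's lattice. Let $q\in[q_0,1)$ and $j=j_q$, and let $L$ be generated by $(j,-1)$ and $(1,j)$. We claim that $|x|^q+|y|^q\geq1+j^q$ on $L\setminus\{0\}$. As $L$ is invariant under a quarter turn, it is enough to check the relative minima from $P_1=(1,j)$ onward. Equality holds at $P_1$ and at $P_2=(1+j,j-1)$. Since $j>\frac23$, we have $b_2=\lfloor j/(1-j)\rfloor\geq2$.

If $q\geq\frac12$, then $X_3\geq3+2j>2^{1/q}$ and the claim follows. If $q<\frac12$, then $j\leq\frac57$, so $b_2=2$, $P_3=(3+2j,3j-2)$, and $b_3\geq2$. The point $P_3$ is covered by \eqref{eq:third}, and $X_4\geq7+5j>10>2^{1/q}$. This proves the claim.

Thus $P_1$ is $q$-minimal and $\theta(P_1)=j_q/(1+j_q^2)<\frac12$. By Lemmas~\ref{lem:nested} and~\ref{lem:K}, $K_p\geq j_q/(1+j_q^2)$ whenever $q_0\leq q<p$. For $p\geq\frac13$ we let $q\to p$.
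\end{proof}

\section{Admissible lattices for small \texorpdfstring{$p$}{p}}\label{sec:small}

In this section and the next, $p$ is sufficiently small. The symbols $O$ and $o$ refer to $p\to0$ unless otherwise stated, and they are uniform in the lattice. We write $\nu=\nu_p$ and $\tau=\tau_p$. The function $\min(g^4B,2-B)$ has maximum $2g^2/3$. Some $B_k$ lies in $[\frac27,\frac27\ph^4]$, and $\ph^4+g^4=7$. Hence
\begin{equation}\label{eq:tau}
\tfrac27g^4\leq\tau\leq\tfrac23g^2.
\end{equation}

Let $\B=\{(x,y):|x|^p+|y|^p<2\}$. A lattice is \emph{admissible} if it has no nonzero point in $\B$. Put $u_n=\log X_n$ and
\[
E(u)=-u-\frac1p\log(2-e^{pu}),
\]
with $E(u)=\infty$ if $e^{pu}\geq2$. By \eqref{eq:lambda},
\begin{equation}\label{eq:test}
P_n\notin\B\quad\Longleftrightarrow\quad\lambda_n\leq d\,e^{E(u_n)},
\end{equation}
with equality exactly when $P_n\in\partial\B$. The function $E$ decreases for $u\leq0$ and increases for $u\geq0$, and
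\begin{equation}\label{eq:E}
E(u)=pu^2+p^2u^3+O(p^3u^4)\qquad(p|u|\leq\tfrac12).
\end{equation}
Suppose that $d=\sqrt5+O(p)$. Substituting $u=\sqrt{\kappa/p}-\kappa/2+\ell h$ in \eqref{eq:E} and using $\sqrt5e^\kappa=3$, we obtain
\begin{equation}\label{eq:T}
d\,e^{E(\ell(n_p+h))}=3+\gamma h+O\big(p(1+h^2)\big)\qquad(|h|\leq p^{-1/4}).
\end{equation}

The next lemma collects the computations with continued fractions that we need.

\begin{lemma}\label{lem:cf}
Let $L$ be a generic lattice.
\begin{enumerate}
\item Suppose that $b_1=\cdots=b_{N-1}=1$ and $b_N\geq2$. Then $x_0-g$ has sign $(-1)^N$ and $|x_0-g|\asymp\ph^{-2N}$. As $N\to\infty$ we have $|x_0-g|\leq(\sqrt5+o(1))\ph^{-2N}$, and
\[
|x_0-g|\sim5c\,\ph^{-2N}\qquad\text{if }\ b_N+x_N\to3-g.
\]
If also $b_0=1$, then $u_n=u_0+n\ell+O(|y_0-g|)$ for $0\leq n\leq N$.
\item Suppose that $b_n=2$. Write $1/x_n=\ph^2+\beta$ and $\xi=|y_n-g|$. Then
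\begin{gather*}
\lambda_n=3-g^4\beta+g^4\beta^2x_n+O(\xi),\qquad\lambda_{n+1}=3+\beta+O(\xi),\\
u_{n+1}=u_n+2\ell+O(\xi).
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) With $z=b_N+x_N>2$ we have $x_0=(f_{N-1}z+f_{N-2})/(f_Nz+f_{N-1})$. The same expression at $z=\ph$ equals $g$. Subtracting,
\[
x_0-g=\frac{(-1)^N(z-\ph)}{\ph^N\big(\ph^N+f_N(z-\ph)\big)}.
\]
The assertions about $x_0$ follow, since $f_N\sim\ph^N/\sqrt5$ and $(3-\sqrt5)\sqrt5/3=5c$. If $b_0=1$, then $X_n=(\ph^n+f_n(y_0-g))X_0$ for $0\leq n\leq N$.

(2) We have $\lambda_n=2+x_n+y_n$, $\lambda_{n+1}=1/x_n+1/(2+y_n)$, and $X_{n+1}=(2+y_n)X_n$. Now use $2+g=\ph^2=3-g^2$ and the identity $x_n=g^2-g^4\beta+g^4\beta^2x_n$.
\end{proof}

We will often use the consequence that $x_n=g+O(\ph^{-2m})$ if $b_n$ is followed by $m$ ones, and likewise for $y_n$ if $b_n$ is preceded by $m$ ones.

\begin{lemma}\label{lem:center}
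Let $L$ be generic and admissible, with $d\leq\sqrt5$. Then $|u_n|\leq\ell/2+O(p^2)$ for some $n$. If the chain is indexed so that $|u_0|\leq1$, then $b_n=1$ for $|n|\leq p^{-1/4}$, and
\[
x_0,\,y_0=g+O(p^2),\qquad d=\sqrt5+O(p),\qquad\log Y_0=-u_0+O(p).
\]
\end{lemma}

\begin{proof}
Begin by indexing so that $X_0\leq1<X_1$. Admissibility gives $Y_0\geq1$, and \eqref{eq:lambda} gives $Y_0<\sqrt5$. Then $X_0^p\geq2-5^{p/2}$. So $\log X_0$ and $\log Y_0$ are $O(1)$.

Let $0\leq n\leq2p^{-1/4}$. If $|u_n|\leq|u_0|+n\log3$, then \eqref{eq:test} and \eqref{eq:E} give $\lambda_n\leq\sqrt5+O(\sqrt p)<\frac83$, and so $X_n<X_{n+1}<3X_n$. By induction $\lambda_n<\frac83$ throughout this range. The mirror image gives the same bound for $-2p^{-1/4}\leq n\leq0$. In particular all these digits are at most $2$. For $|n|\leq2p^{-1/4}-1$ it follows that $x_n,y_n>\frac13$, and hence that $b_n=1$.

For bounded $n$ we therefore have $x_n,y_n=g+O(p^2)$ and $u_{n+1}-u_n=\ell+O(p^2)$. This gives the first assertion. Any indexing with $|u_0|\leq1$ differs from the present one by a bounded shift. Finally, $\lambda_0e^{-E(u_0)}\leq d\leq\sqrt5$ and $X_0Y_0=d/\lambda_0$.
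\end{proof}

We now show how long the run of ones must be.

\begin{proposition}\label{prop:nec}
Let $L$ be generic and admissible, with $d\leq\sqrt5$ and $|u_0|\leq1$. Put $\sigma=u_0/\ell$. Let $N$ be the least positive index with $b_N\geq2$, or $N=\infty$ if there is none.
\begin{enumerate}
\item We have $N\geq\nu-\sigma-o(1)$. In particular $x_0-g=O(\ph^{-2\nu})$.
\item If $N\leq\nu+10$, then $x_0-g=(-1)^N(5c+o(1))\ph^{-2N}$.
\item For fixed $\eta\in(0,1)$ we have $g-x_0\leq(5c+o(1))\,\Omega(\nu-\sigma-\eta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We start with an observation. Suppose that
\begin{equation}\label{eq:hyp}
n>0,\qquad b_n\geq2,\qquad y_n=g+o(1),\qquad u_n\leq\ell n_p+O(\log(1/p)).
\end{equation}
By \eqref{eq:test}, \eqref{eq:T}, and the monotonicity of $E$, we have $\lambda_n\leq3+o(1)$. So $b_n=2$. Then $u_{n+1}\leq u_n+\log3$, so also $\lambda_{n+1}\leq3+o(1)$. In Lemma~\ref{lem:cf}(2) these two bounds force $\beta=o(1)$. Thus \eqref{eq:hyp} implies
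\begin{equation}\label{eq:concl}
b_n=b_{n+1}=2,\qquad b_n+x_n=3-g+o(1).
\end{equation}

To prove (1) and (2) we may assume $N\leq\nu+10$. Put $h=N+\sigma-n_p$, which is bounded above. Lemmas~\ref{lem:cf} and~\ref{lem:center} give $y_N=g+O(p^2)$ and $u_N=\ell(n_p+h)+O(p^2)$. So \eqref{eq:concl} holds for $n=N$, and (2) follows from Lemma~\ref{lem:cf}(1).

Write $1/x_N=\ph^2+\beta$, so that $x_{N+1}=g+\beta$. Let $B=\beta/\gamma$ and $h'=\max(h,-3)$. Apply \eqref{eq:test} at $N$ and at $N+1$. By Lemma~\ref{lem:cf}(2), \eqref{eq:T}, and monotonicity,
\[
-g^4\beta\leq\gamma h'+O(p),\qquad\beta\leq\gamma(h'+2)+O(p).
\]
That is,
\begin{equation}\label{eq:h}
-h'\leq\min(g^4B,\,2-B)+O(\sqrt p).
\end{equation}
The right side is less than $1$, so $h'=h$. It remains to show that the minimum in \eqref{eq:h} is at most $\tau+o(1)$. If $B\leq\frac27$, this follows from \eqref{eq:tau}.

Suppose that $B>\frac27$. Since $B\leq h+2+o(1)$, we have $\beta\asymp\sqrt p$. Let $N'\geq1$ be least with $b_{N+1+N'}\geq2$. Lemma~\ref{lem:cf}(1), applied to $x_{N+1}=g+\beta$, shows that $N'$ is even and that $\ph^{-2N'}\asymp\sqrt p$. So $N'\to\infty$ and $N'=O(\log(1/p))$. Hence \eqref{eq:hyp}, and with it \eqref{eq:concl}, holds for $n=N+1+N'$. A second use of Lemma~\ref{lem:cf}(1) gives $\beta\sim5c\,\ph^{-2N'}$, that is, $B=B_{N'/2}+o(1)$. By the definition of $\tau$, this proves (1).

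For (3), let $M$ be the least odd integer with $M\geq\nu-\sigma-\eta$. If $N$ is even or infinite, then $g-x_0\leq0$. If $N$ is odd, then $N\geq M$ by (1). The case $N=M$ is covered by (2). If $N\geq M+2$, we use Lemma~\ref{lem:cf}(1) and the inequality
\begin{equation}\label{eq:small}
\sqrt5\,g^4<0.58\cdot5c.\qedhere
\end{equation}
\end{proof}

The bound on $N$ is best possible. To see this, choose $k$ attaining the maximum in \eqref{eq:nu}. Then $\ph^4\tau\leq B_k\leq2-\tau$. So $\ph^{-4k}\asymp\gamma$, and consequently $k\to\infty$ and $k=O(\log(1/p))$. Let $\mathbf b(N)$ be the sequence $(b_n)_{n\geq1}$ given by
\[
b_n=\begin{cases}2&\text{if }n\in\{N,\ N+1,\ N+2k+1,\ N+2k+2\},\\1&\text{otherwise.}\end{cases}
\]

\begin{proposition}\label{prop:suff}
Fix $\eta\in(0,1)$. Let $L$ be a generic lattice with $b_0=1$, $(b_n)_{n\geq1}=\mathbf b(N)$, $|y_0-g|\leq p^2$, and $P_0\in\partial\B$. Put $\sigma=u_0/\ell$, and suppose that
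\[
-\tfrac12+\eta\leq\sigma\leq1,\qquad\nu-\sigma+\eta\leq N\leq\nu+10.
\]
If $p$ is small in terms of $\eta$, then $P_n$ lies outside the closure of $\B$ for all $n\geq1$. Moreover $x_0-g=(-1)^N(5c+o(1))\ph^{-2N}$.
\end{proposition}

\begin{proof}
Since $[2;2,1,1,\ldots]=3-g$, Lemma~\ref{lem:cf}(1) gives
\[
\beta:=1/x_N-\ph^2=x_{N+1}-g=\gamma(B_k+o(1)).
\]
The same lemma then gives the formula for $x_0$. Hence $\lambda_0=\sqrt5+O(p^2)$ and $d=\lambda_0e^{-E(u_0)}=\sqrt5+O(p)$. Also $u_n=(n+\sigma)\ell+O(p^2)$ for $0\leq n\leq N$. We must show that $\lambda_n<T_n:=d\,e^{E(u_n)}$ for $n\geq1$.

For $1\leq n\leq2N/3$ we have $\lambda_n/\lambda_0=1+O(p^2)$, while
\[
\log(T_n/\lambda_0)\geq E(u_1)-E(u_0)=(2\sigma+1)\ell^2p+O(p^2)\geq2\eta\ell^2p+O(p^2).
\]
For $n>2N/3$ we have $T_n\geq\sqrt5e^{4\kappa/9}-o(1)>\frac52$. The nearby digits are at most $2$, so $x_n,y_n<\frac34$. This settles every $n$ with $b_n=1$.

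Four indices remain. Put $h=N+\sigma-n_p$, so that $h$ is bounded and $h\geq\eta-\tau$. By Lemma~\ref{lem:cf}(2) and \eqref{eq:T},
\begin{align*}
T_N-\lambda_N&=\gamma\big(h+g^4B_k+o(1)\big)\geq\gamma(\eta-o(1)),\\
T_{N+1}-\lambda_{N+1}&=\gamma\big(h+2-B_k+o(1)\big)\geq\gamma(\eta-o(1)).
\end{align*}
At the index $N+2k+1$, Lemma~\ref{lem:cf}(2) applies with $0$ in place of $\beta$ and with $\xi=O(\ph^{-4k})$. So $\lambda_n=3+O(\gamma)$ for the last two indices. For these $u_n\geq u_N+k\log2$, and therefore $T_n\geq3+\gamma(k-O(1))$. This suffices because $k\to\infty$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:asymp}, and \ref{thm:crit}}\label{sec:proofs}

Since $\Omega$ is nonincreasing, we may assume throughout that $\eta<\frac1{10}$.

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
We first prove the lower bound. Let $N_-$ be the least odd integer with $N_-\geq\nu+\eta$, and let $N_+$ be the least odd integer with $N_+\geq\nu+\eta-\frac12$. If $N_+=N_-$, put $\sigma=0$. Otherwise $N_-=N_++2$, and we put $\sigma=(1-\eta)/2$. In either case $N_\pm\geq\nu\mp\sigma+\eta/2$.

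Take the lattice with
\[
b_0=1,\qquad(b_n)_{n\geq1}=\mathbf b(N_+),\qquad(b_{-n})_{n\geq1}=\mathbf b(N_-),\qquad u_0=\sigma\ell,\qquad P_0\in\partial\B.
\]
Then $\log Y_0=-\sigma\ell+O(p)$. Proposition~\ref{prop:suff}, with $\eta/4$ in place of $\eta$, applies to this lattice and to its mirror image. So $P_0$ is strictly $p$-minimal, and
\[
\lambda_0=\sqrt5-(g-x_0)-(g-y_0)=\sqrt5-(5c+o(1))\,\Phi(\nu+\eta).
\]
By Lemma~\ref{lem:K}, $K_p\geq1/\lambda_0=\frac1{\sqrt5}+(c+o(1))\,\Phi(\nu+\eta)$.

For the upper bound, let $P_0$ be a strictly $p$-minimal point of a generic lattice, with $\lambda_0<\sqrt5$. Rescale the coordinates so that the lattice is admissible and $P_0\in\partial\B$. Then $d=\lambda_0e^{-E(u_0)}<\sqrt5$. By Lemma~\ref{lem:center}, some index $n$ has $|u_n|\leq\ell/2+O(p^2)$ and $\lambda_n=\sqrt5+O(p^2)$. So \eqref{eq:test} gives
\[
E(u_0)=\log(\lambda_0/d)\leq\log(\lambda_0/\lambda_n)+E(u_n)\leq p\ell^2/4+O(p^2).
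\]
Thus $\sigma=u_0/\ell$ satisfies
\begin{equation}\label{eq:sigma}
|\sigma|\leq\tfrac12+O(p).
\end{equation}
In particular $b_0=1$. Apply Proposition~\ref{prop:nec}(3), with $\eta/2$ in place of $\eta$, to the lattice and to its mirror image. Their parameters are $\sigma$ and $-\sigma+O(p)$. Both are at most $\frac12+O(p)$, and one of them is at most $O(p)$. Therefore
\[
\sqrt5-\lambda_0=(g-x_0)+(g-y_0)\leq(5c+o(1))\,\Phi(\nu-\eta),
\]
and Lemma~\ref{lem:K} gives the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and (3)]
(2) Let $M$ be odd. We have $\Phi(z)=2\ph^{-2M}$ on $(M-\frac32,M]$, and $\Phi(z)=(1+g^4)\ph^{-2M}$ on $(M,M+\frac12]$. Hence $2g^3\leq\ph^{2z}\Phi(z)\leq2$ for all $z$. Also
\[
\ph^{-2\nu}=\tfrac3{\sqrt5}\,\ph^{2\tau}e^{-2\sqrt{\kappa/p}}.
\]
By Theorem~\ref{thm:asymp} and \eqref{eq:tau}, all limit points of $(K_p-\frac1{\sqrt5})e^{2\sqrt{\kappa/p}}$ as $p\to0$ lie between
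\[
\tfrac{6c}{\sqrt5}\,g^3\ph^{4g^4/7}=0.075\ldots\qquad\text{and}\qquad\tfrac{6c}{\sqrt5}\,\ph^{4g^2/3}=0.390\ldots.
\]
The rest of the range follows because $K_p$ is nondecreasing and at most $\frac12$.

(3) The function $\nu_p$ is continuous, is bounded on each interval $[p_0,1)$, and tends to infinity as $p\to0$. So for each large odd $M$ there is an interval $I_M$ that it maps onto $[M-\frac14,M+\frac14]$, and these intervals approach $0$. On $I_M$ consider
\[
Z(p)=c^{-1}\ph^{2M}\Big(K_p-\frac1{\sqrt5}\Big).
\]
By Theorem~\ref{thm:asymp}, $Z$ takes a value $2+o(1)$ and a value $1+g^4+o(1)<1.2$ on $I_M$.

Let $p\in I_M$, and let $P_0$ be as in the proof of the upper bound in Theorem~\ref{thm:asymp}. Let $N_+$ and $N_-$ be the values of $N$ in Proposition~\ref{prop:nec} for the lattice and for its mirror image. By \eqref{eq:sigma} we have $N_\pm\geq M-\frac34-o(1)$, so $N_\pm\geq M$. If both equal $M$, then Proposition~\ref{prop:nec}(2) gives
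\[
c^{-1}\ph^{2M}\big(\theta(P_0)-\tfrac1{\sqrt5}\big)=2+o(1).
\]
Otherwise one of them is even or at least $M+2$. By Lemma~\ref{lem:cf}(1) and \eqref{eq:small}, the same quantity is then at most $1.58+o(1)$.

Taking the supremum, we see that for large $M$ the function $Z$ takes no value in $(1.6,1.9)$ on $I_M$. So $K_p$ has a discontinuity in $I_M$. It is a jump, since $K_p$ is monotone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
The infimum of the determinants of the admissible lattices for $\B$ is $4^{1/p}\Delta_p$. We may restrict to generic lattices, since an admissible lattice can be slightly dilated and then perturbed. Put
\[
v_n=\tfrac12\log(X_n/Y_n),\qquad\psi(v)=\tfrac2p\log\cosh(pv),\qquad d^*=\sqrt5\,e^{-\psi(\ell/2)},\qquad\rho=\ph^{-2\nu}.
\]
The function $\psi$ is even, with $0\leq\psi''\leq2p$ and $\psi(\ell/2)\asymp p$. By \eqref{eq:lambda},
\begin{equation}\label{eq:test2}
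P_n\notin\B\quad\Longleftrightarrow\quad\log d\geq\log\lambda_n-\psi(v_n),
\end{equation}
with equality on $\partial\B$.

Suppose that $b_0=b_{-1}=1$, and that $x=x_0$ and $y=y_{-1}$ are both $g+O(\rho)$. Then $\lambda_0=1+x+1/(1+y)$ and $\lambda_{-1}=1+y+1/(1+x)$. Hence
\begin{align}
\tfrac12\log(\lambda_0\lambda_{-1})&=\log\sqrt5-\frac g{2\sqrt5}\big((g-x)+(g-y)\big)+O(\rho^2),\label{eq:avg}\\
v_0-v_{-1}&=\tfrac12\log\big((1+x)(1+y)\big)=\ell+O(\rho).\label{eq:gap}
\end{align}

We first construct a lattice of small determinant. Let $M$ be the least odd integer with $M\geq\nu-\frac12+\eta$. Take $b_0=1$, $(b_n)_{n\geq1}=\mathbf b(M)$, and $b_{-1-n}=b_n$. Choose $P_0\in\partial\B$ with $X_0/Y_0=1+x_0$. Then $X_{-1-n}=Y_n$ for all $n$, and $u_0=\ell/2+O(p)$. By Proposition~\ref{prop:suff}, with $\eta/2$ in place of $\eta$, and by symmetry, the lattice is admissible. Here $x=y$, $\lambda_0=\lambda_{-1}$, and $v_0=\ell/2+O(\rho)$. So \eqref{eq:test2} and \eqref{eq:avg} give
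\begin{equation}\label{eq:dup}
\log(d/d^*)=-\big(\sqrt5\,gc+o(1)\big)\,\Omega(\nu-\tfrac12+\eta).
\end{equation}

Conversely, let $L$ be generic and admissible with $d\leq d^*$. Consider the index $n$ provided by Lemma~\ref{lem:center} and its two neighbors. At each of these three indices $m$ we have $|u_m|\leq3\ell/2+o(1)<1$ and $v_m=u_m+O(p)$. Moreover $v_{n-1}<0<v_{n+1}$. So we may label two of them $-1$ and $0$ in such a way that $v_{-1}<0\leq v_0$. Proposition~\ref{prop:nec} applies to $L$ based at $P_0$ and to its mirror image based at $P_{-1}$. It gives $x,y=g+O(\rho)$.

By \eqref{eq:test2}, $\psi(v_m)\geq\psi(\ell/2)-O(\rho)$ for $m=0,-1$. Convexity gives $\psi(\ell/2)-\psi(v)\gg p(\ell/2-|v|)$ for $|v|\leq\ell/2$. So $v_0$ and $-v_{-1}$ are at least $\ell/2-O(\rho/p)$. By \eqref{eq:gap} both equal $\ell/2+O(\rho/p)$, and Taylor's theorem yields
\[
\psi(v_0)+\psi(v_{-1})=2\psi(\ell/2)+O(p\rho+\rho^2/p)=2\psi(\ell/2)+o(\rho).
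\]
It also follows that $\sigma=\frac12+o(1)$ in both applications of Proposition~\ref{prop:nec}. Hence $g-x$ and $g-y$ are at most $(5c+o(1))\,\Omega(\nu-\frac12-\eta)$. Averaging \eqref{eq:test2} over the indices $0$ and $-1$ and using \eqref{eq:avg}, we find that
\begin{equation}\label{eq:dlow}
\log(d/d^*)\geq-\big(\sqrt5\,gc+o(1)\big)\,\Omega(\nu-\tfrac12-\eta).
\end{equation}
Since $4^{1/p}/d^*=(\ph^{p/2}+\ph^{-p/2})^{2/p}/\sqrt5$, the theorem follows from \eqref{eq:dup} and \eqref{eq:dlow}.
\end{proof}

\section{Proof of Theorem \ref{thm:num}}\label{sec:num}

For coprime $a$ and $D$, let $\Lambda(a,D)$ be the lattice of integer points with $y\equiv ax\pmod D$. If \eqref{eq:D} holds, then $D^{-1}\Lambda(a,D)$ has determinant $1/D$ and has no nonzero point with $|x|^p+|y|^p<1$. Also \eqref{eq:D} holds for $D=2$. So $D_p$ exists, and
\begin{equation}\label{eq:Dup}
2\leq D_p\leq1/\Delta_p.
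\end{equation}

\begin{lemma}\label{lem:Dasymp}
As $p\to0$ we have $D_p\sim4^{1/p}/\sqrt5$.
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{eq:Dup} and Theorem~\ref{thm:crit}. For the lower bound, fix $\eta\in(0,\frac14)$ and an integer $T>1/\eta$. Consider the coprime pairs
\[
a=f_m,\qquad D=bf_m+f_{m-1}\qquad(T\leq b\leq2T).
\]
As $m\to\infty$ we have $D\sim(b+g)\ph^m/\sqrt5$. Successive values of $b+g$ have ratio less than $1+\eta$, and $(2T+g)/(T+g)>\ph$. So for all small $p$ we can choose $b$ and $m$ with
\[
1-3\eta\leq\sqrt5\,D\,4^{-1/p}\leq1-\eta.
\]

The convergents of $a/D=[0;b,1,\ldots,1]$ have denominators $k_i=bf_i+f_{i-1}$, with $k_m=D$. They give the points $(k_i,\pm f_{m-i})$ of $\Lambda(a,D)$. By the best approximation property of convergents, it suffices to check \eqref{eq:D} at these points for $0\leq i<m$.

We have $D/(k_if_{m-i})=k_{i+1}/k_i+f_{m-i-1}/f_{m-i}$. So there is an $i_0$, depending only on $\eta$ and $T$, such that this quotient is less than $\sqrt5/(1-\eta)$ for $i_0\leq i\leq m-i_0$. For such $i$ we get $k_if_{m-i}>4^{-1/p}D^2$, and hence
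\[
k_i^p+f_{m-i}^p\geq2(k_if_{m-i})^{p/2}>D^p.
\]
For the other $i$, one coordinate is at least $c'D$, where $c'>0$ depends only on $\eta$ and $T$. The other coordinate is at least $1\geq4^{-1/p}D$. Since $(c')^p+\frac14>1$ for small $p$, \eqref{eq:D} holds here too.
\end{proof}

Now fix $p\in(0,1)$. Let $Q_n=(s_n,r_n-s_n\alpha)$ and $Q_{-1}=(0,1)$, and put
\[
d_n=\det(Q_n,Q_{n-1}),\qquad e_n=\det(Q_n,Q_{n-2}).
\]
We use two facts from the construction in \cite[Section~3]{ADHW}. First, for each $n\geq0$ there is a $t$ such that both $Q_{n-1}$ and $Q_n$ minimize $F_t$ on $L_\alpha\setminus\{0\}$. Second, \eqref{eq:pcf} is obtained by cancelling common factors from an expansion in which
\[
|\ep_1|=|d_1|,\qquad|\ep_2|=d_0^2|d_2|,\qquad|\ep_n|=|d_nd_{n-2}|\quad(n\geq3).
\]
The upper bounds for $|\ep_n|$ therefore follow from the first part of the next lemma.

\begin{lemma}\label{lem:index}
We have $|d_n|\leq D_p$ for all $n\geq0$. For almost all $\alpha$ there are infinitely many $n$ with $|d_{n-2}|=|d_n|=D_p$ and $|d_{n-1}|=1$.
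\end{lemma}

\begin{proof}
Let $D=|d_n|$. The points $Q_n$ and $Q_{n-1}$ are primitive and generate a sublattice of index $D$. So there is an $a$ coprime to $D$ such that
\[
L_\alpha=\big\{(xQ_n+yQ_{n-1})/D:(x,y)\in\Lambda(a,D)\big\}.
\]
Choose $t$ as above and let $R=F_t(Q_n)=F_t(Q_{n-1})$. We have $|u+v|^p\leq|u|^p+|v|^p$, with strict inequality when $uv\neq0$. Both points have nonzero second coordinate. So, for $(x,y)\in\Lambda(a,D)$ with $xy\neq0$,
\[
R^p\leq F_t\big((xQ_n+yQ_{n-1})/D\big)^p<(|x|^p+|y|^p)R^p/D^p.
\]
This is \eqref{eq:D}, so $D\leq D_p$.

Now let $D=D_p$, and choose $0<a<D$ coprime to $D$ satisfying \eqref{eq:D}. Write $a/D=[0;\mathbf w]$ for a finite word $\mathbf w$. Let $H>4^{1/p}$ be a large integer. For almost all $\alpha$ the block
\[
H,\ \mathbf w,\ H,\ H,\ \mathbf w,\ H
\]
occurs infinitely often among the digits of $L_\alpha$. Consider one occurrence.

Each of the four minima $P$ with digit $H$ is strictly $p$-minimal. Indeed, for a suitable $t$ we have $F_t(P)^2=4^{1/p}\theta(P)<1$, while $F_t(P)F_t(P')\geq|\det(P,P')|\geq1$ for every lattice point $P'$ not proportional to $P$.

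Let $P_i$ and $P_{i'}$, with $i<i'$, be two of these minima separated by $\mathbf w$. Then $|\det(P_i,P_{i'})|=D$. Rescale the coordinates so that $Y_i=X_{i'}=D$. As $H\to\infty$ we have $X_i\to0$ and $Y_{i'}\to0$. For $i<m<i'$, the pair $(X_m,Y_m)$ tends to $(|x|,|y|)$ for a point $(x,y)\in\Lambda(a,D)$ with $xy\neq0$. These limits are uniform in the digits outside the block. By \eqref{eq:D}, if $H$ is large then $(X_m^p,Y_m^p)$ lies strictly above the segment joining $(X_i^p,Y_i^p)$ and $(X_{i'}^p,Y_{i'}^p)$. So $P_m$ minimizes no $F_t$.

The four minima are therefore consecutive $L^p$-best approximations, and their successive determinants have absolute values $D$, $1$, $D$.
\end{proof}

It remains to show that cancellation cannot reduce $\ep_n$ at the indices $n\geq3$ provided by Lemma~\ref{lem:index}. For every $m\geq1$ we have
\begin{equation}\label{eq:rec}
d_{m-1}Q_m=e_mQ_{m-1}-d_mQ_{m-2}.
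\end{equation}
In any continued fraction with convergents $r_m/s_m$, the unreduced numerator and denominator of the $m$th convergent are $\mu_mr_m$ and $\mu_ms_m$ for some $\mu_m\neq0$. Comparing their recurrence with \eqref{eq:rec} gives, for $m\geq2$,
\[
a_m=\frac{\mu_me_m}{\mu_{m-1}d_{m-1}},\qquad\ep_m=-\frac{\mu_md_m}{\mu_{m-2}d_{m-1}}.
\]
Hence
\[
\frac{\ep_n}{a_na_{n-1}}=-\frac{d_nd_{n-2}}{e_ne_{n-1}}=\pm\frac{D_p^2}{e_ne_{n-1}}.
\]
Since $|d_{n-1}|=1$ and the points $Q_n$ and $Q_{n-3}$ are primitive, \eqref{eq:rec} with $m=n$ and $m=n-1$ shows that $e_n$ and $e_{n-1}$ are coprime to $D_p$. So $D_p^2$ divides the nonzero integer $\ep_n$, and $|\ep_n|=D_p^2$. Together with Lemma~\ref{lem:Dasymp}, this proves Theorem~\ref{thm:num}. \qed

\end{document}
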